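\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newcommand{\xhdr}[1]{\vspace{8pt}\noindent{\bf #1.}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\secmax}{\mathsf{secmax}}

\title{Optimal Calibrated Signaling without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform sells an ad impression by second-price auction. It privately sends each autobidder a calibrated prediction of a click, and the autobidder bids this prediction. Du, Tang, Wang and Zhang (2025) found the revenue-optimal signaling when the prior over click outcomes is symmetric across bidders.

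We solve the problem for every prior. Our first main result shows that the optimal revenue is the value of an explicit six-variable program whose data are six statistics of the prior. It is attained with at most $14$ signals, whatever the number of bidders, and an optimal signaling can be computed exactly in polynomial time. The three-price solution of the symmetric case survives if and only if no bidder owns too large a share of the single-click outcomes, and we give the exact threshold. Our second main result allows arbitrary values per click, arbitrary click-through rates and several slots. There, sample access to the prior suffices for a fully polynomial additive approximation that is exactly calibrated. Our main technical contributions are a reduction to one leader and one aggregate of followers, and an explicit dual certificate for the reduced problem.
\end{abstract}

\tableofcontents

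\section{Introduction}

An advertising platform usually knows more than an advertiser about whether an impression will be clicked. It passes some of this knowledge to the advertiser's autobidder as a predicted click-through rate. The autobidder cannot inspect the model behind the prediction, but it can check that the prediction is \emph{calibrated}: among impressions labeled $x$, a fraction $x$ are clicked. Which calibrated predictions maximize the platform's revenue?

\citet{DTWZ} posed this question for the second-price auction and answered it for symmetric priors. Their optimal signaling charges one of three prices, according to whether zero, one, or at least two ads would be clicked. Symmetry is essential to their method, whose first step averages the signaling over all permutations of the bidders. It is also a strong assumption, since it fails as soon as two advertisers have different average click-through rates.

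In this work, we remove the assumption. One might expect the problem to grow more complicated with each additional bidder, because each has a calibration constraint of his own. We show that only one bidder ever needs separate treatment.

\subsection{Problem Formulation}

There are $n\ge2$ bidders. The outcome $o\in\{0,1\}^n$ records whose ad would be clicked, and it is drawn from an arbitrary prior $\lambda$. We say that bidder $i$ \emph{clicks} if $o_i=1$.

\xhdr{Calibrated signaling} A signaling draws a profile $x\in[0,1]^n$ from a distribution that depends on $o$. Bidder $i$ observes $x_i$ and bids it.

\begin{definition}[Calibrated signaling]
A signaling is \emph{calibrated} if $\E[o_i\mid x_i]=x_i$ for every bidder $i$.
\end{definition}

\xhdr{Seller's objective} The \emph{price} is the second-highest bid $\secmax(x)$, and the revenue is its expectation. Let $\OPT$ be the supremum of the revenue over calibrated signalings. This is the model of \citet{DTWZ}, with no condition on $\lambda$.

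\xhdr{Additional notation} Let $|o|=\sum_i o_i$, $\lambda_k=\Pr[|o|=k]$ and $\lambda_{\ge2}=1-\lambda_0-\lambda_1$. We assume $\lambda_0+\lambda_1>0$, since otherwise full revelation earns $1$. Let $e_i$ be the outcome in which only $i$ clicks. Relabel the bidders so that bidder $1$ maximizes $\lambda(e_i)$. We call him the \emph{leader} and call the others \emph{followers}. Our six statistics are $\lambda_0$ and
\begin{gather*}
a=\lambda(e_1),\qquad b=\lambda_1-a,\qquad s=\E[(|o|-2)_+],\\
h=\Pr[o_1=0,\ |o|\ge2],\qquad g=\Pr[o_1=1,\ |o|\ge3].
\end{gather*}
We write $r=r(p)=p/(1-p)$ for the odds of $p$. A bid $p<1$ is calibrated when the mass of clicks receiving it is $r$ times the mass of non-clicks receiving it.

\subsection{Main Results}

\subsubsection{Optimal calibrated signaling for every prior}

We first recall the prices of the symmetric case. With $0/0=0$, put
\[
\theta=\max\Big\{\frac{\lambda_1+\sqrt2\lambda_0}{s+2\lambda_1+2\lambda_0},\ \frac{\sqrt2\lambda_0}{s+2\lambda_0}\Big\},\qquad
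t_0=1-\sqrt2\,\theta,\qquad t_1=\max\{\tfrac12,1-\theta\}.
\]
Then $0<\theta\le1/\sqrt2$ and $0\le t_0<t_1<1$. The odds $r_0=r(t_0)$ and $r_1=r(t_1)$ satisfy
\begin{equation}\label{eq:budget}
\lambda_1(r_1-1)+2\lambda_0r_0=s .
\end{equation}
The \emph{three-price schedule} charges $t_0$ if $|o|=0$, $t_1$ if $|o|=1$, and $1$ if $|o|\ge2$. Its revenue is
\[
R=\lambda_{\ge2}+\lambda_1t_1+\lambda_0t_0 .
\]
Theorem~1.1 of \citet{DTWZ} states that for symmetric $\lambda$ this schedule is optimal and can be implemented with a tie for the highest bid.\footnote{Our $t_0,t_1$ are the optimal prices derived in their appendix. The formula for $t_0$ in their main text has $\lambda_0$ in place of the appendix's $2\lambda_0$. Our proofs do not rely on their theorem.}

For general priors we need a program in nonnegative variables $t,u,\zeta,c,d,\eta$. Abbreviate $U=t^2+u^2$, $V=1-2tu$, $W=\zeta^2$, and
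\[
\bar\eta(t,u)=\begin{cases}(1-\sqrt2\,t)^2,& t+u\le1/\sqrt2,\\[2pt]
\frac12\big(\sqrt{1-(t+u)^2}-(t-u)\big)_+^2,& t+u>1/\sqrt2.\end{cases}
\]
Let $\Val$ be the infimum of
\begin{equation}\label{eq:D}\tag{$\mathcal D$}
\lambda_{\ge2}+\lambda_0W+aU+bV+sc+h\max\{\eta,\,c-2tu\}+g\,(d+\eta-c)
\end{equation}
subject to
\begin{gather}
u\le t,\qquad t+u\le1,\qquad W\le U,\qquad c-\eta\le d\le c,\tag{D1}\label{D1}\\
c\ge(1-t)^2,\qquad d\ge u^2,\qquad \eta\ge\bar\eta(t,u),\tag{D2}\label{D2}\\
\zeta+\sqrt{c+d}\ge1,\qquad V-W+(\zeta+\sqrt d)^2\ge1,\tag{D3}\label{D3}\\
U-W+(\zeta+\sqrt c)^2\ge1,\qquad U-W+(\zeta+\sqrt{\eta/2})^2\ge\tfrac12.\tag{D4}\label{D4}
\end{gather}
The constraints involve neither $n$ nor $\lambda$.

\begin{theorem}[Optimal calibrated signaling]\label{thm:main}
The following hold for every $n\ge2$ and every prior $\lambda$.
\begin{itemize}
\item[(i)] $\OPT=\Val$.
\item[(ii)] Some optimal calibrated signaling uses at most $14$ distinct signals in total. It can be computed exactly in polynomial time.\footnote{The prior is given either as a list of outcomes with rational probabilities, or by the rational click probabilities of independent bidders. The output is a sampling rule whose parameters are real algebraic numbers.}
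\item[(iii)] Some calibrated signaling implements the three-price schedule if and only if $a\le t_1\lambda_1$. In that case $\OPT=R$, and the schedule can be implemented with the signals $0,t_0,t_1,1$ and a tie for the highest bid.
\end{itemize}
\end{theorem}

We call $\lambda$ \emph{balanced} if $a\le t_1\lambda_1$. Since $t_1\ge1/2$, every symmetric prior is balanced, so statement (iii) contains the theorem of \citet{DTWZ}. Independent clicks are balanced whenever no bidder's odds of a click exceed the sum of the others' odds. For unbalanced priors the solution can look very different.

\begin{example}[Three bidders]\label{ex}
Let $\lambda$ be uniform on $(1,0,0)$ and $(0,1,1)$, so $R=3/4$. A signaling that always charges $1$ at $(0,1,1)$ earns only $1/2$. The optimum is
\[
\OPT=\frac{23-10\sqrt2}{13}\approx0.681 .
\]
It is attained with three random prices, approximately $0.499$, $0.706$ and $0.752$, and the price $1$ is never charged. The leader bids $0$ or $0.752$, and he often wins without a tie. Section~\ref{sec:unbalanced} gives the details.
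\end{example}

\subsubsection{An approximation scheme for general values}

The model above has equal values per click, one slot, and a seller who can condition on the clicks. Our second result drops these assumptions as well, at the cost of an additive error. Let $w\in[0,1]^n$ have an arbitrary distribution. Here $w_i$ is bidder $i$'s value per click times the seller's estimate of his click-through rate, and calibration means $\E[w_i\mid x_i]=x_i$. There are $m<n$ identical slots, each sold at the $(m+1)$-st highest bid. Let $\OPT_m$ be the supremum of the expected price.

\begin{theorem}[General values]\label{thm:general}
For every $\varepsilon\in(0,1)$ there is a randomized algorithm that takes the realized $w$ and $O(n^2/\varepsilon^3)$ independent samples from the prior, and outputs signals that are exactly calibrated and have expected price at least $\OPT_m-\varepsilon$. Its running time is polynomial in $n$, $1/\varepsilon$ and the bit length of the input.
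\end{theorem}

We do not know whether this general model admits an exact polynomial-time algorithm. We also do not treat the participation constraint that is the subject of the second theorem of \citet{DTWZ}.

\subsection{Our Techniques and Proof Overview}

\xhdr{Technical challenges} Only two bids support the price. As \citet{DTWZ} observed, the remaining clicks can be used to make high signals to non-clicking bidders calibrated. Without symmetry, a click of bidder $i$ can subsidize only bidder $i$. Moreover, a click that supports the price $p$ can subsidize only signals of at least $p$. Thus bidders and price levels are both coupled.

\xhdr{Step 1 (Pooling, see Section~\ref{sec:pool})} We keep one calibration account for the leader and one for all followers together. We describe a family of plans for these two accounts that can be implemented with every follower individually calibrated.

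\xhdr{Step 2 (The dual certificate, see Section~\ref{sec:dual})} From any feasible point of \eqref{eq:D} we build Lagrange multipliers for the calibration constraints, one function for the leader and one shared by the followers. This proves $\OPT\le\Val$.

\xhdr{Step 3 (Matching the bounds, see Section~\ref{sec:opt})} For balanced priors we implement the three-price schedule by a matching argument. For unbalanced priors we show that shadow prices of the pooling problem yield feasible points of \eqref{eq:D}. Hence the best plan earns $\Val$.

\xhdr{Step 4 (General values, see Section~\ref{sec:general})} We hide the realized profile among fresh samples and calibrate on the resulting list.

\subsection{Additional Related Work}

\xhdr{Signaling in auctions} \citet{BHMSW} solve the second-price problem for independent symmetric signals. \citet{BBX} and \citet{LTWZ} study private signals under equilibrium bidding, the latter with symmetric priors and independent signals. \citet{BDPZ} and \citet{CLXZ} study calibration in click-through auctions, where signals do not change bids, and the latter give an FPTAS for that model. We know of no earlier solution of the problem of \citet{DTWZ} for asymmetric priors.

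\xhdr{Multi-agent information design and order statistics} Attaching a multiplier function to a constraint on posterior means is a standard form of duality in persuasion; see \citet{KCW} and, for several receivers, \citet{ABS}. Our contribution in Step 2 is the explicit multipliers. \citet{DP} bound the expected maximum of several conditional probabilities of one event. \citet{LSW} optimize order statistics over couplings of fixed marginals, whereas our marginals are chosen by the seller. The device of hiding the true state among samples in Step 4 is due to \citet{DX}.

\section{Optimal Calibrated Signaling as Pooling}\label{sec:pool}

In each outcome we designate two bidders, called a \emph{slot}, to support the price. Clicks outside the slot are \emph{spare}. We track six resources:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\toprule
$Z$ & the slot of outcome $0$ & $H$ & a slot of two clicking followers\\
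$X$ & the slot of outcome $e_1$ & $S$ & a spare click of a follower\\
$Y$ & a slot of the non-clicking leader & $T$ & a spare click of the leader\\
 & and a clicking follower & & \\
\bottomrule
\end{tabular}
\end{center}
The members of $Z$ and $X$ slots will be chosen later. Given $\kappa_1\in[0,g]$ and $\kappa_2\in[0,h]$, the other slots are formed as follows. Followers are always selected uniformly among the clicking followers.
\begin{itemize}
\item Outcome $e_j$ with $j\ne1$ gives a $Y$ slot.
\item If $o_1=0$ and $|o|\ge2$, we form a $Y$ slot with probability $\kappa_2/h$ and an $H$ slot otherwise.
\item If $o_1=1$ and $|o|\ge3$, we form an $H$ slot with probability $\kappa_1/g$, leaving the leader spare.
\item In all remaining cases $o_1=1$ and $|o|\ge2$. The leader and one clicking follower form the slot, and both bid $1$.
\end{itemize}
The expected supplies of $(Z,X,Y,H,S,T)$ are
\begin{equation}\label{eq:supply}
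(\lambda_0,\ a,\ b+\kappa_2,\ h+\kappa_1-\kappa_2,\ s-\kappa_1+\kappa_2,\ \kappa_1).
\end{equation}
Whenever followers have spare clicks, these form a uniformly random subset of at least two clicking followers. Therefore
\begin{equation}\label{eq:half}
\text{no follower owns more than half of the supply of }S.
\end{equation}

\begin{definition}[Pools, blocks and plans]
A \emph{pool} consists of a price $p\in[0,1]$, masses $Z,X,Y,H,S,T\ge0$ and a transfer $e\in\mathbb R$ such that
\begin{equation}\label{eq:pool}
(1-p)(X+T+e)\ge p(Z+Y),\qquad (1-p)(Y+2H+S)\ge p(Z+X).
\end{equation}
Its \emph{gain} is $p(Z+X+Y)-(1-p)H$. A \emph{follower pool} consists of a price $p$ and masses $Z,S\ge0$ with $(1-p)S\ge2pZ$. Its gain is $pZ$.

A \emph{block} is either a follower pool, or two pools with prices $p\le p'$ and transfers $-e$ and $e$, where $e$ lies between $0$ and the mass $X$ of the first pool. One of the two pools may be empty.

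A \emph{plan} consists of $\kappa_1,\kappa_2$ and finitely many blocks whose total masses are at most \eqref{eq:supply}. Its \emph{value} is $\lambda_{\ge2}-\kappa_2$ plus the total gain.
\end{definition}

The two inequalities in \eqref{eq:pool} are the accounts of the leader and of the followers. A transfer lets the leader bid above the price in outcome $e_1$, so that his click subsidizes a higher signal.

\begin{proposition}[Implementation]\label{prop:impl}
For every plan there is a calibrated signaling whose revenue is at least the value of the plan and whose signals are $0$, $1$ and the prices of the pools.
\end{proposition}

\begin{proposition}[Small optimal plans]\label{prop:small}
The maximum value $\Phi$ of a plan is attained by a plan with at most six blocks.
\end{proposition}

Both proofs are in Appendix~\ref{app:pool}. In particular, $\Phi\le\OPT$.

\section{Solving the Dual Certificate}\label{sec:dual}

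Call $\gamma:[0,1]\to[0,1]$ \emph{regular} if $\gamma(p)$ is nondecreasing and $(1-p)\gamma(p)$ is nonincreasing. The maximum of two regular functions is regular. For a nonnegative vector $\mu=(W,U,V,\eta,c,d)$, define
\[
B(\mu)=\lambda_{\ge2}+\lambda_0W+aU+bV+sc+h\max\{\eta,\,c+V-1\}+g\,(d+\eta-c)_+ .
\]
At feasible points of \eqref{eq:D}, this equals the objective.

\begin{lemma}[Certificate]\label{lem:cert}
Let $\alpha\le\beta$ be regular, with $\alpha+\beta\le1$, $\alpha(0)\le d$ and $\beta(0)\le c$. Suppose that, at every $p\in[0,1]$,
\begin{align}
p(1-\alpha-\beta)&\le W,\tag{C0}\label{C0}\\
(1-p)\alpha+p(1-\beta)&\le U,\tag{C1}\label{C1}\\
(1-p)\beta+p(1-\alpha)&\le V,\tag{C2}\label{C2}\\
(1-p)(2\beta-1)&\le\eta.\tag{C3}\label{C3}
\end{align}
Then $\OPT\le B(\mu)$.
\end{lemma}

\begin{proof}
Put $\gamma_1=\alpha$ and $\gamma_j=\beta$ for $j\ne1$. By calibration, the revenue is the expectation of
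\[
\Lambda(o,x)=\secmax(x)+\sum_i\gamma_i(x_i)(o_i-x_i).
\]
By regularity, each summand is nonincreasing in $x_i$. So $\Lambda$ does not decrease if we lower two highest bids to $p=\secmax(x)$ and all other bids to $0$.

Raising a bid from $0$ to $p$ lowers its summand by $p\gamma_i(p)$ if $o_i=0$. It lowers it by $\gamma_i(0)-(1-p)\gamma_i(p)\le p\gamma_i(p)$ if $o_i=1$. As $\alpha\le\beta$, a non-clicking follower is the most costly bidder to raise. When maximizing $\Lambda$, we may therefore use one only if no other bidder is left. With $k=|o|$, this leaves the following cases.
\begin{itemize}
\item For $o=0$, $o=e_1$ and $o=e_j$ with $j\ne1$, the pair is the leader and a follower, who is $j$ in the last case. Conditions \eqref{C0}--\eqref{C2} give $\Lambda\le W$, $\Lambda\le U$ and $\Lambda\le V$, respectively.
\item For $o_1=0$ and $k\ge2$, two clicking followers give at most $1+\eta+(k-2)c$ by \eqref{C3}. The leader and a clicking follower give at most $V+(k-1)c$.
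\item For $o_1=1$ and $k\ge2$, the leader and a clicking follower give at most $1+(k-2)c$, because $\alpha+\beta\le1$. Two clicking followers require $k\ge3$ and give at most $1+\eta+d+(k-3)c$.
\end{itemize}
Taking expectations gives $B(\mu)$.
\end{proof}

We build $(\alpha,\beta)$ as the maximum of two pairs. The first handles single-click outcomes, and the second handles the outcome with no click. Write $\delta=(t-u)^2=U+V-1$. The next two lemmas are proved in Appendix~\ref{app:dual}.

\begin{lemma}[The first pair]\label{lem:first}
Let $0\le u\le t$ and $t+u\le1$. There are regular functions $\alpha_1\le\beta_1$ such that:
\begin{itemize}
\item[(a)] $\alpha_1(0)=u^2$, $\beta_1(0)=(1-t)^2$, $\alpha_1\le1-V$ and $\beta_1\le1-U$.
\item[(b)] \eqref{C1} and \eqref{C2} hold, and \eqref{C1} is an equality on $[t,1]$.
\item[(c)] The maximum of $(1-p)(2\beta_1(p)-1)$ is $\bar\eta(t,u)$, and it is attained on $[t,1]$.
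\item[(d)] If $u>0$ and $0<p<1$, then $(1-p)\alpha_1(p)=\sup\{A(\rho):\rho\ge r(p),\ \rho>1\}$, where
\[
A(\rho)=\frac{2tu\rho-U}{\rho^2-1}=u^2-\frac{(u\rho-t)^2}{\rho^2-1}.
\]
Also $\sup_{\rho>1}A(\rho)=u^2$.
\end{itemize}
\end{lemma}

\begin{lemma}[The second pair]\label{lem:second}
For every feasible point of \eqref{eq:D} there are regular functions $\alpha_2\le\beta_2$ that satisfy \eqref{C3} and
\[
\alpha_2(0)\le d,\quad\beta_2(0)\le c,\quad\alpha_2\le U-W,\quad\beta_2\le V-W,\quad\alpha_2+\beta_2\le1 .
\]
They satisfy \eqref{C0} at every $p$ with $p(2W-\delta)\le W$.
\end{lemma}

\begin{proposition}[Upper bound]\label{prop:upper}
For every prior, $\OPT\le\Val\le R$.
\end{proposition}

\begin{proof}
Fix a feasible point, and let $\alpha=\max\{\alpha_1,\alpha_2\}$ and $\beta=\max\{\beta_1,\beta_2\}$. These are regular and $\alpha\le\beta$. By \eqref{D2}, they satisfy $\alpha(0)\le d$, $\beta(0)\le c$ and \eqref{C3}. The bounds in the two lemmas give $\alpha_i+\beta_j\le1$ for all $i,j\in\{1,2\}$, so $\alpha+\beta\le1$. It remains to check \eqref{C0}--\eqref{C2} at each $p$.

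Suppose first that $p(2W-\delta)\le W$. Then the second pair satisfies \eqref{C0}, and hence so does $(\alpha,\beta)$. The left sides of \eqref{C1} and \eqref{C2} can be written as $\alpha+p(1-\alpha-\beta)$ and $\beta+p(1-\alpha-\beta)$. So the second pair satisfies these conditions too. The left side of \eqref{C1} increases in $\alpha$ and decreases in $\beta$. Its value for $(\alpha,\beta)$ is thus at most its value for the pair that attains $\alpha$, which is at most $U$. The argument for \eqref{C2} is the same.

Now suppose that $p(2W-\delta)>W$. Then $p>1/2$ and $\omega:=\delta p/(2p-1)<W$. For the first pair, add \eqref{C1} and \eqref{C2} with weights $(1-p,p)$, and then with weights $(p,1-p)$. This gives
\[
\alpha_1\ge U-\omega>\alpha_2,\qquad\beta_1\ge V-\omega>\beta_2 .
\]
So $(\alpha,\beta)=(\alpha_1,\beta_1)$ at $p$, and $p(1-\alpha-\beta)\le p(2\omega-\delta)=\omega<W$. Lemma~\ref{lem:cert} now gives $\OPT\le\Val$.

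For the second inequality, take $t=t_1$, $u=1-t_1$, $\zeta=t_0$, $c=d=\theta^2$ and $\eta=0$. Then $U=V\ge1/2$ and $\bar\eta=0$. Every constraint is immediate, except for two that both reduce to
\[
2\theta-(2\sqrt2-1)\theta^2\ge2tu .
\]
For $\theta\le1/2$ this holds because $2tu=2\theta-2\theta^2$. For $\theta\in[1/2,1/\sqrt2]$ we have $2tu=1/2$, and the concave left side is at least $1/2$ at both endpoints. In both cases $c\le2tu$, so the terms with $h$ and $g$ vanish. By \eqref{eq:budget}, the objective equals
\[
\lambda_{\ge2}+\lambda_0\big(t_0^2+2\theta^2r_0\big)+\lambda_1\big(U+\theta^2(r_1-1)\big)=\lambda_{\ge2}+\lambda_0t_0+\lambda_1t_1=R.\qedhere
\]
\end{proof}

\section{Solving the Optimal Signaling}\label{sec:opt}

\subsection{Optimal Signaling for Balanced Priors}

\begin{proposition}\label{prop:balanced}
A calibrated signaling with the three-price schedule exists if and only if $a\le t_1\lambda_1$. If it exists, it can be chosen with signals $0,t_0,t_1,1$ and a tie for the highest bid.
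\end{proposition}

\begin{proof}
The condition is equivalent to $a\le r_1b$. Write $a_i=\lambda(e_i)$, $\sigma_1=\lambda_1(r_1-1)$ and $\sigma_0=2\lambda_0r_0$. By \eqref{eq:budget}, $\sigma_0+\sigma_1=s$.

\emph{Sufficiency.} When $|o|\ge2$, form slots with $\kappa_1=\kappa_2=0$ and let both members bid $1$. Let $f_i$ be bidder $i$'s share of the spare clicks, with $f_i=0$ if $s=0$. Then $f_1=0$, and $f_i\le1/2$ by \eqref{eq:half}. Each spare click bids $t_1$ with probability $\sigma_1/s$ and $t_0$ otherwise.

In outcome $0$, if $\sigma_0>0$, two distinct bidders bid $t_0$, and $i$ is among them with probability $2f_i$. Such a random pair exists because the numbers $2f_i\in[0,1]$ sum to $2$. Bidder $i$ then has click mass $\sigma_0f_i$ and non-click mass $2\lambda_0f_i$ at $t_0$, as calibration requires. If $\sigma_0=0$, then $t_0=0$ or $\lambda_0=0$, and there is nothing to do.

In outcome $e_j$, bidder $j$ and one partner $i\ne j$ bid $t_1$. Calibration requires $i$ to be the partner with total probability $y_i=(a_i+\sigma_1f_i)/r_1$. These numbers sum to $\lambda_1$. By the weighted form of Hall's theorem, such an assignment of partners exists provided that $y_i\le\lambda_1-a_i$ for all $i$, that is,
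\[
\sigma_1f_i\le r_1(\lambda_1-a_i)-a_i .
\]
For $i=1$ this says $a\le r_1b$. For $i\ne1$ we have $a_i\le\lambda_1/2$, so the right side is at least $\sigma_1/2$. All other bids are $0$, and they go only to non-clicking bidders.

\emph{Necessity.} Calibration implies that non-clicking bidders almost surely bid below $1$, and that
\[
\sum_i\Pr[o_i=1,\ x_i<1]=\sum_i\E\big[r(x_i);\ o_i=0\big].
\]
Under the schedule, two clicking bidders bid $1$ whenever $|o|\ge2$. So the left side is at most $\lambda_1+s$. Outcome $0$ has two non-clicking bids of at least $t_0$, and each $e_j$ has one of at least $t_1$. So the right side is at least $2\lambda_0r_0+\lambda_1r_1=\lambda_1+s$.

Both bounds are therefore tight. Hence non-clicking bidders bid only $0$, $t_0$ or $t_1$, and they bid $t_1$ only in single-click outcomes, exactly once in each. Also, in outcome $e_j$ bidder $j$ bids in $[t_1,1)$, so by calibration he bids $t_1$. At $t_1$ the leader thus has click mass at least $a$ and non-click mass at most $b$. This gives $a\le r_1b$.
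\end{proof}

\subsection{Optimal Signaling for Unbalanced Priors}\label{sec:unbalanced}

View $\mu=(W,U,V,\eta,c,d)\ge0$ as unit costs of the resources $(Z,X,Y,H,S,T)$. Call $\mu$ \emph{admissible} if the gain of every block is at most its cost. The following lemma is proved in Appendix~\ref{app:opt}.

\begin{lemma}\label{lem:adm}
If $\mu$ is admissible and $W\le U\le V$, then $\Val\le B(\mu)$.
\end{lemma}

\begin{proposition}\label{prop:unbalanced}
If $a>t_1\lambda_1$, then $\Val\le\Phi$.
\end{proposition}

\begin{proof}
For $y\in\mathbb R^6$, let $\Psi(y)$ be the best value of a plan when $y$ is added to the supplies \eqref{eq:supply}. Set $\Psi(y)=-\infty$ if there is no such plan. The function $\Psi$ is concave and nondecreasing, and $\Psi(0)=\Phi$. It is upper semicontinuous by the compactness shown in the proof of Proposition~\ref{prop:small}. By the Fenchel--Moreau theorem, for every $\varepsilon>0$ there is $\mu$ with
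\[
\Psi(y)\le\Phi+\varepsilon+\mu\cdot y\qquad\text{for all }y .
\]
Monotonicity gives $\mu\ge0$. Taking $y$ to be a large multiple of the masses of a block shows that $\mu$ is admissible. Next take $y$ to be minus the vector \eqref{eq:supply}, use no blocks, and maximize over $\kappa_1,\kappa_2$. This gives $B(\mu)\le\Phi+\varepsilon$.

Replace $W$ by $\min\{W,U\}$, which does not increase $B$. Admissibility is preserved: moving the mass $Z$ of a block to $X$ yields a block with the same gain, where a follower pool becomes an ordinary pool with no transfer.

It remains to compare $U$ and $V$. Let $a^*=t_1\lambda_1$. Consider the pool with price $t_1$, $X=a^*$, $Y=\lambda_1-a^*$ and $S=\lambda_1(r_1-1)$. Consider also the follower pool with price $t_0$, $Z=\lambda_0$ and $S=2\lambda_0r_0$. Both satisfy their constraints with equality. Admissibility and \eqref{eq:budget} give
\[
R\le\lambda_{\ge2}+\lambda_0W+a^*U+(\lambda_1-a^*)V+sc\le B(\mu)+(a-a^*)(V-U).
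\]
On the other hand, $B(\mu)\le\Phi+\varepsilon\le R+\varepsilon$ by Propositions~\ref{prop:impl} and~\ref{prop:upper}. Hence $U-V\le\varepsilon/(a-a^*)$. Replacing $V$ by $\max\{U,V\}$ preserves admissibility and increases $B$ by at most this amount, since $b+h\le1$. Lemma~\ref{lem:adm} gives $\Val\le\Phi+\varepsilon+\varepsilon/(a-a^*)$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For balanced priors, Propositions~\ref{prop:upper} and~\ref{prop:balanced} give $R\le\OPT\le\Val\le R$. For unbalanced priors we have $\Phi\le\OPT\le\Val\le\Phi$. Together with Proposition~\ref{prop:balanced}, this proves (i) and (iii).

In the balanced case the optimal signaling has at most four signals, and it is found by one flow computation. In the unbalanced case, an optimal plan with six blocks has at most twelve prices. Its implementation therefore has at most $14$ signals. For each choice of block types, finding this plan is a polynomial optimization problem with a bounded number of variables and constraints, of bounded degree. Such a problem can be solved exactly in time polynomial in the bit length of its coefficients \citep{BPR}. Computing the statistics and implementing the plan require only the probabilities of the events $\{o_1=\iota,\ o_j=\iota',\ |o|=k\}$. These can be read off a listed prior, or computed by dynamic programming for independent bidders.
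\end{proof}

\xhdr{Details for Example~\ref{ex}} Here $a=h=1/2$ and the other statistics vanish. Take
\[
t=\tfrac{6\sqrt2-2}{13},\quad u=\tfrac{10\sqrt2-12}{13},\quad W=U,\quad c=(1-t)^2,\quad\eta=(1-\sqrt2t)^2,\quad d=2tu=c-\eta .
\]
This point is feasible for \eqref{eq:D} and has objective $(23-10\sqrt2)/13$. A plan with this value has $\kappa_2=u/(2t)$ and three pools. The first has price $t$ and uses all of $S$. The second has price $\sqrt2t$ and uses all of $H$. The third has price $t/(t+u)$ and uses all of $Y$. In each pool, $X$ is chosen to make the followers' inequality tight, and these masses sum to $1/2$. The first two pools transfer all of the leader's clicks to the third, which is split accordingly between two blocks.

\section{Calibrated Signaling with General Values}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $K=\lceil3/\varepsilon\rceil$, $G=\{0,1/K,\dots,1\}$ and $N=\lceil9n^2(K+1)/\varepsilon^2\rceil$. Insert the realized profile at a uniformly random position $J$ among $N-1$ samples. The resulting list $w^1,\dots,w^N$ is i.i.d.\ and independent of $J$.

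\emph{The algorithm.} Solve the following linear program. Its variables $q(\ell,p)$ and $q_i(\ell,p,y)$ are nonnegative and indexed by $\ell\in[N]$, $i\in[n]$ and $p,y\in G$. Maximize $\frac1N\sum_{\ell,p}p\,q(\ell,p)$ subject to
\begin{gather*}
\sum_pq(\ell,p)=1,\qquad\sum_yq_i(\ell,p,y)=q(\ell,p),\\
\sum_i\sum_{y\ge p}q_i(\ell,p,y)\ge(m+1)\,q(\ell,p),\qquad
\sum_{\ell,p}q_i(\ell,p,y)\,(w_i^\ell-y)\ge0 .
\end{gather*}
Draw $p$ from $q(J,\cdot)$. Then draw labels $y_i$ with marginals $q_i(J,p,\cdot)/q(J,p)$, coupled so that at least $m+1$ of them are at least $p$. This is possible by systematic sampling: numbers in $[0,1]$ with sum at least $m+1$ are the inclusion probabilities of a random set of size at least $m+1$. Finally, send
\[
x_i=\frac{\sum_{\ell,p}q_i(\ell,p,y_i)\,w_i^\ell}{\sum_{\ell,p}q_i(\ell,p,y_i)} .
\]
Given the list, $J$ is uniform, so $x_i=\E[w_i^J\mid y_i,\text{list}]$. Hence the signals are exactly calibrated. The last constraint gives $x_i\ge y_i$, so the expected price is at least the expected value of the linear program.

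\emph{The value of the program.} Fix any calibrated signaling and apply it independently to each $w^\ell$. Round its signals down to $z_i^\ell\in G$. Let $\bar w_i(z)$ be the average of $w_i^\ell$ over those $\ell$ with $z_i^\ell=z$. Let $y_i^\ell$ be $\bar w_i(z_i^\ell)$ rounded down to $G$. These labels, with $p$ equal to the $(m+1)$-st highest label, form a feasible solution. In profile $\ell$, the price has dropped by at most $2/K+\sum_i(z_i^\ell-\bar w_i(z_i^\ell))_+$.

For fixed $i$ and $z$, the variables $(z-w_i^\ell)\mathbf 1\{z_i^\ell=z\}$ are i.i.d. Their mean is at most $0$ by calibration, and their second moment is at most $\Pr[z_i^1=z]$. Therefore
\[
\E\Big[\frac1N\sum_\ell\big(z_i^\ell-\bar w_i(z_i^\ell)\big)_+\Big]
\le\sum_{z\in G}\sqrt{\frac{\Pr[z_i^1=z]}{N}}\le\sqrt{\frac{K+1}{N}} .
\]
The total expected loss is at most $2/K+n\sqrt{(K+1)/N}\le\varepsilon$.
\end{proof}

\appendix

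\section{Missing Proofs in Section~\ref{sec:pool}}\label{app:pool}

\begin{proof}[Proof of Proposition~\ref{prop:impl}]
Form the slots as in Section~\ref{sec:pool}. Send each slot and each spare click independently to a pool, with probability equal to the pool's mass of that resource divided by the supply. The bidders concerned bid the price of the pool. The one exception is that, in a fraction $e/X$ of the $X$ slots of the first pool of a block, the leader bids the price $p'\ge p$ of the second pool. Every bidder who is not sent to a pool bids his own outcome.

We now choose the members of the $Z$ and $X$ slots. In an ordinary pool, the followers have total click mass $Y+2H+S$. Let $f_j$ be follower $j$'s share of it. Each $Z$ or $X$ slot consists of the leader and one follower, who is $j$ with probability $f_j$. This follower does not click, because no follower clicks in outcomes $0$ and $e_1$.

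In a follower pool, let $f_j$ be follower $j$'s share of $S$. Each $Z$ slot consists of two distinct followers, and includes $j$ with probability $2f_j$. This is possible by \eqref{eq:half}. If a pool of either kind has no follower clicks, then it has price $0$ or no $Z$ and $X$ slots, and the choice is irrelevant.

By the pool constraints, for every bidder and every signal $p$, the click mass $m_1$ and the non-click mass $m_0$ satisfy $(1-p)m_1\ge pm_0$. For $p=1$ this says $m_0=0$. For $p<1$, move a suitable fraction of the clicks to the signal $1$ to obtain equality. The signaling is now calibrated, and no bid has decreased.

A slot sent to a pool earns at least the price of that pool. Slots of two clicking bidders have total mass $\lambda_{\ge2}-\kappa_2$, and they earn $1$ unless they are $H$ slots sent to a pool. Summing gives at least the value of the plan.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
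Blocks can be rescaled. The blocks of total mass $1$ form a compact set, on which the masses and the gain are continuous. The convex hull of their (masses, gain) vectors in $\mathbb R^7$ is therefore compact. So the vectors of finite collections of blocks form a closed convex cone, and its part with bounded masses is compact. As $(\kappa_1,\kappa_2)$ also ranges over a compact set, an optimal plan exists.

Fix its blocks and $(\kappa_1,\kappa_2)$, and optimize over nonnegative scalings of the blocks. This is a bounded linear program with six resource constraints. It has an optimal vertex with at most six positive coordinates.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:dual}}\label{app:dual}

Throughout this appendix, values at $p=1$ are defined by continuity.

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $\tau=t/(t+u)$, with $\tau=1$ if $u=0$. Then $\tau\ge t$, and $r(\tau)=t/u\ge1$ if $u>0$. Define
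\[
(\alpha_1,\beta_1)=\begin{cases}
\Big(\dfrac{u^2}{1-p},\ \dfrac{(1-t)^2}{1-p}\Big),&0\le p\le t,\\[9pt]
\Big(\dfrac{u^2}{1-p},\ 1-\dfrac{t^2}{p}\Big),&t<p\le\tau,\\[9pt]
\Big(1-V-\dfrac{\delta(1-p)}{2p-1},\ 1-U-\dfrac{\delta(1-p)}{2p-1}\Big),&\tau<p\le1.
\end{cases}
\]
The pieces agree at $t$ and at $\tau$, where the pair equals $(u(t+u),\,1-t(t+u))$ if $u>0$. Each piece is nondecreasing, and the values at $1$ are $1-V$ and $1-U$. This proves (a).

\emph{Regularity and (d).} On the third piece, $(1-p)\alpha_1=A(r)$. For $\rho>t/u$, both $(u\rho-t)/(\rho-1)$ and $(u\rho-t)/(\rho+1)$ are nonnegative and nondecreasing, because $u\le t$. So $A$ is nonincreasing there. Also $A\le u^2$ on $(1,\infty)$, and $A(\rho)\to u^2$ as $\rho\downarrow t/u$. This proves (d) and the regularity of $\alpha_1$.

The function $(1-p)\beta_1$ is constant on the first piece. On the second it equals $1+t^2-p-t^2/p$, which is nonincreasing for $p\ge t$. On the third, $\beta_1=\alpha_1+V-U$, where $V-U=1-(t+u)^2\ge0$. So $\beta_1$ is regular.

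\emph{The order.} We have $\alpha_1\le\beta_1$ on the first piece because $u\le1-t$, and on the third because $U\le V$. On the second, the convex function $t^2/p+u^2/(1-p)$ is at most $1$ at both endpoints, which gives the claim.

\emph{Part (b).} Substitution shows that \eqref{C1} is an equality on the last two pieces and that \eqref{C2} is an equality on the third. On the second, the left side of \eqref{C2} is $1-t^2/r-u^2r\le1-2tu$. On the first, the two left sides are $u^2+p-(1-t)^2r$ and $(1-t)^2+p-u^2r$. Both are nondecreasing on $[0,t]$, so they are bounded by their values at $t$.

\emph{Part (c).} Let $\phi=(1-p)(2\beta_1-1)$. It is increasing on $[0,t]$. On $[t,1]$, the equality in \eqref{C1} and the bound $(1-p)\alpha_1\le u^2$ give
\[
\phi(p)\le1+2t^2-p-2t^2/p,
\]
with equality on $[t,\tau]$. The right side is concave, with maximum $(1-\sqrt2t)^2$ at $p=\sqrt2t$. If $t+u\le1/\sqrt2$, this point lies in $[t,\tau]$ and we are done.

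Otherwise $\phi$ is nondecreasing on $[0,\tau]$. Put $Q=\sqrt{1-(t+u)^2}$ and $D=t-u$, and note that $Q<t+u$. If $u=0$, the maximum is $\phi(1)=0=\bar\eta$. If $u>0$, then on the third piece
\[
\phi=\frac{(Q^2-D^2)r-(Q^2+D^2)}{r^2-1}=\frac{(Q-D)^2}{2}-\frac{\big((Q-D)r-(Q+D)\big)^2}{2(r^2-1)} .
\]
If $Q\le D$, the maximum is $\phi(1)=0$. If $Q>D$, it is $(Q-D)^2/2$. It is attained at $r=(Q+D)/(Q-D)$, by continuity when $D=0$, and this point is at least $t/u$ because $Q<t+u$.
\end{proof}

We will use the following form of the Cauchy--Schwarz inequality. For $W=\zeta^2$ and $v\ge0$,
\begin{equation}\label{eq:cs}
\inf_{0<p<1}\Big(\frac Wp+\frac v{1-p}\Big)=(\zeta+\sqrt v)^2=:F(v).
\end{equation}
Expanding the squares gives $F(v)+F(v')\ge F(v+v')$ and $F(v/2)\ge F(v)/2$.

\begin{proof}[Proof of Lemma~\ref{lem:second}]
By \eqref{D3}, $F(c+d)\ge1$. Since $d+\eta\ge c$, we also have $F(d+\eta/2)\ge F((c+d)/2)\ge1/2$. Let
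\[
\ell=\max\{0,\ 1-F(c),\ \tfrac12-F(\eta/2)\}.
\]
Superadditivity of $F$ gives $\ell\le F(d)$. As $d\le c$, it also gives $F(c)\ge1/2$, so $\ell\le1/2$. By \eqref{D1} and \eqref{D4}, $\ell\le U-W$. Set
\[
\bar\beta=\min\{V-W,\ 1-\ell\},\qquad\bar\alpha=\min\{U-W,\ 1-\bar\beta\}.
\]
Then $\bar\alpha\ge\ell$ and $\bar\alpha+\bar\beta\le1$. By \eqref{D3} and $\ell\le F(d)$, we have $\bar\beta\ge1-F(d)$. Moreover $\bar\alpha\le\bar\beta$. Indeed, if $\bar\beta=V-W$ this follows from $U\le V$, and otherwise $\bar\alpha=\ell\le1/2\le\bar\beta$. In particular $\bar\alpha\le1/2$. Define
\[
\alpha_2=\min\Big\{\frac d{1-p},\ \bar\alpha\Big\},\qquad
\beta_2=\min\Big\{\frac c{1-p},\ \frac12+\frac{\eta/2}{1-p},\ \bar\beta\Big\}.
\]
Every term has the two monotonicity properties, so both minima are regular. The order $\alpha_2\le\beta_2$, condition \eqref{C3} and the displayed bounds of the lemma follow directly.

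For $0<p<1$, condition \eqref{C0} says $\alpha_2+\beta_2+W/p\ge1$. There are six ways to choose one term from each minimum, and we apply \eqref{eq:cs} to five of them.
\begin{itemize}
\item With $d/(1-p)$, the three sums are at least $F(c+d)$, $\frac12+F(d+\eta/2)$ and $\bar\beta+F(d)$.
\item With $\bar\alpha$, the first two sums are at least $\ell+F(c)$ and $\ell+\frac12+F(\eta/2)$.
\end{itemize}
All five bounds are at least $1$. In the sixth case, either $\bar\alpha+\bar\beta=1$, or $\bar\alpha+\bar\beta=U+V-2W=1+\delta-2W$. In the latter event, \eqref{C0} is exactly $p(2W-\delta)\le W$. At $p=0$ condition \eqref{C0} is trivial. At $p=1$ it follows by continuity, since $2W-\delta\le W$ implies $p(2W-\delta)\le W$ for all $p$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:adm}]
We construct a feasible point of \eqref{eq:D} with objective at most $B(\mu)$.

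\textbf{Step 1: outcomes with no click.} For $0<p<1$, the following are pools with price $p$ and no transfer. The second is a follower pool. The last column follows from admissibility and \eqref{eq:cs}.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcl}
\toprule
nonzero masses & gain & consequence\\
\midrule
$Z=\frac1p,\ S=T=\frac1{1-p}$ & $1$ & $F(c+d)\ge1$\\
$Z=\frac1p,\ S=\frac2{1-p}$ & $1$ & $F(2c)\ge1$\\
$Z=\frac1p-1,\ Y=1,\ T=\frac1{1-p}$ & $1$ & $V-W+F(d)\ge1$\\
$Z=\frac1p-1,\ X=1,\ S=\frac1{1-p}$ & $1$ & $U-W+F(c)\ge1$\\
$Z=\frac1p-1,\ X=1,\ H=\frac1{2(1-p)}$ & $\frac12$ & $U-W+F(\eta/2)\ge\frac12$\\
\bottomrule
\end{tabular}
\end{center}
The pool with price $1/2$ and $X=Y=1$ gives $U+V\ge1$. The pools with price $p$, $X=1$, and either $S=r$ or $H=r/2$ have gains $p$ and $p/2$. They give
\begin{equation}\label{eq:low}
U+rc\ge p,\qquad U+r\eta/2\ge p/2 .
\end{equation}
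Now replace each of $W,U,V$ by its minimum with $1$. This does not increase $B$. Each inequality above is either unchanged or becomes trivially true, and $W\le U\le V$ persists. If $V<1$, nothing has changed. Define $\zeta=\sqrt W$, and define $t,u$ by
\[
t+u=\sqrt{1+U-V},\qquad t-u=\sqrt{U+V-1}.
\]
Then $0\le u\le t$, $t+u\le1$, $U=t^2+u^2$ and $V=1-2tu$. So \eqref{D3} and \eqref{D4} hold.

\textbf{Step 2: single-click outcomes.} Let $(\alpha_1,\beta_1)$ be the pair of Lemma~\ref{lem:first}. We claim that $d\ge u^2$ and that, for $0<p<1$,
\begin{equation}\label{eq:high}
U+rc\ge p+(1-p)\alpha_1(p),\qquad U+r\eta/2\ge p/2+(1-p)\alpha_1(p).
\end{equation}
If $u=0$, then $\alpha_1=0$ and this is \eqref{eq:low}.

If $u>0$, then $V<1$, so $\mu$ is still admissible. For $\rho>1$, consider the price with odds $\rho$ and the masses
\[
X=\frac1{\rho^2-1},\qquad Y=\frac{\rho}{\rho^2-1}.
\]
They satisfy \eqref{eq:pool} with equality when $T+e=1$. The gain minus the cost of $X$ and $Y$ is $(\rho-U-\rho V)/(\rho^2-1)=A(\rho)$. Taking $T=1$ gives $d\ge\sup A=u^2$. For $\rho\ge r$ we may instead take $e=1$, transferred from either of the two pools behind \eqref{eq:low}. This adds $A(\rho)$ to the right sides of \eqref{eq:low}. Lemma~\ref{lem:first}(d) now proves the claim.

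On $[t,1]$, Lemma~\ref{lem:first}(b) gives $p\beta_1=p-U+(1-p)\alpha_1$. For $p\in(t,1)$, the inequalities \eqref{eq:high} thus read
\[
c\ge(1-p)\beta_1(p),\qquad\eta\ge(1-p)(2\beta_1(p)-1).
\]
By continuity and Lemma~\ref{lem:first}(c), we obtain $c\ge(1-t)^2$ and $\eta\ge\bar\eta(t,u)$. Both are trivial if $t=1$. So \eqref{D2} holds.

\textbf{Step 3: the range of $d$.} The three lower bounds on $d$ in \eqref{D2} and \eqref{D3} also hold with $c$ in place of $d$. Indeed, $c\ge(1-t)^2\ge u^2$, $F(2c)\ge1$, and $V-W+F(c)\ge U-W+F(c)\ge1$. We may therefore replace $d$ by $\max\{c-\eta,\min\{d,c\}\}$. This does not increase $(d+\eta-c)_+$, and it ensures \eqref{D1}. The resulting point is feasible and has objective at most $B(\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2023)]{ABS}
I.~Arieli, Y.~Babichenko, and F.~Sandomirskiy.
Feasible conditional belief distributions. arXiv:2307.07672, 2023.

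\bibitem[Badanidiyuru et~al.(2018)]{BBX}
A.~Badanidiyuru, K.~Bhawalkar, and H.~Xu.
Targeting and signaling in ad auctions. In \emph{SODA}, 2018.

\bibitem[Basu et~al.(2006)]{BPR}
S.~Basu, R.~Pollack, and M.-F.~Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem[Bergemann et~al.(2022a)]{BDPZ}
D.~Bergemann, P.~D\"utting, R.~Paes Leme, and S.~Zuo.
Calibrated click-through auctions. In \emph{The Web Conference}, 2022.

\bibitem[Bergemann et~al.(2022b)]{BHMSW}
D.~Bergemann, T.~Heumann, S.~Morris, C.~Sorokin, and E.~Winter.
Optimal information disclosure in classic auctions. \emph{American Economic Review: Insights}, 4(3), 2022.

\bibitem[Chen et~al.(2024)]{CLXZ}
J.~Chen, M.~Li, H.~Xu, and S.~Zuo.
Bayesian calibrated click-through auctions. In \emph{ICALP}, 2024.

\bibitem[Du et~al.(2025)]{DTWZ}
Z.~Du, W.~Tang, Z.~Wang, and S.~Zhang.
Optimal calibrated signaling in digital auctions. arXiv:2507.17187, 2025.

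\bibitem[Dubins and Pitman(1980)]{DP}
L.~E.~Dubins and J.~Pitman.
A maximal inequality for skew fields. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 52, 1980.

\bibitem[Dughmi and Xu(2016)]{DX}
S.~Dughmi and H.~Xu.
Algorithmic Bayesian persuasion. In \emph{STOC}, 2016.

\bibitem[Kolotilin et~al.(2023)]{KCW}
A.~Kolotilin, R.~Corrao, and A.~Wolitzky.
Persuasion and matching: Optimal productive transport. arXiv:2311.02889, 2023.

\bibitem[Lin et~al.(2026)]{LSW}
L.~Lin, L.~Sun, and R.~Wang.
Optimal transport and risk measurement for order statistics. arXiv:2611.39372, 2026.

\bibitem[Liu et~al.(2026)]{LTWZ}
B.~Liu, W.~Tang, Z.~Wang, and S.~Zhang.
Private private information in second-price auction. arXiv:2604.24530, 2026.

\end{thebibliography}
\end{document}
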